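\documentclass[12pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\vfi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Pr{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{dem}{\smallskip\noindent{\bf Proof}~:}{\hfill$\Box$\medskip}

\title{The number of small values of the Euler function
and the zeros of $\zeta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E(x)$ be the number of $n\leq x$ with
$n/\vfi(n)>e^\gamma\log\log n$, and let $\Theta$ be the supremum of the
real parts of the zeros of $\zeta$. We give an unconditional asymptotic
formula for $\log E(x)$ and deduce that
$E(x)=\exp((\log x)^{(1+\Theta)/2+o(1)})$. If the Riemann hypothesis is
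false, the counterexamples to Robin's inequality obey the same formula.
The proof rests on a uniform estimate for the number of $n\leq x$ with
$n/\vfi(n)\geq t$, which also gives the sharp range of validity of
Schoenberg's limit law.
\end{abstract}

\section{Introduction}

Let $\vfi$ be Euler's function, $\sigma$ the sum of divisors and $\gamma$
Euler's constant. Landau proved that the maximal order of $n/\vfi(n)$ is
$e^\gamma\log\log n$. In 1962, Rosser and Schoenfeld \cite{RS} asked whether
\begin{equation}\label{RS}
n/\vfi(n)>e^\gamma\log\log n
\end{equation}
has infinitely many solutions. Nicolas \cite{N83} showed that it has, and
that the Riemann hypothesis (RH) is true exactly when every primorial
$N_k=p_1p_2\cdots p_k$ is a solution. In \cite{N12} he studied
$$c(n)=\Big(\frac n{\vfi(n)}-e^\gamma\log\log n\Big)\sqrt{\log n}$$
and proved that RH is equivalent to the boundedness of $c(N_k)$.
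Robin \cite{Rob} showed that
\begin{equation}\label{Rob}
\sigma(n)/n\geq e^\gamma\log\log n,\qquad n>5040,
\end{equation}
has no solution under RH, and infinitely many otherwise.

Our purpose is to count the solutions. Let $E(x)$ and $E_\sigma(x)$ be the
numbers of $n\in[2,x]$ satisfying \eqref{RS} and \eqref{Rob} respectively.
Since $\sigma(n)/n<n/\vfi(n)$, we have $E_\sigma(x)\leq E(x)$. The best upper
bound known to us is $E_\sigma(x)\leq x^{O(1/\log\log x)}$, due to Luca,
Pomerance and Sol\'e \cite{LPS}.

We write $\rho$ for a non-trivial zero of $\zeta$, and
$\Theta=\sup\Re\rho$. With $a^+=\max(a,0)$, we set
\begin{equation}\label{Gam}
\Gamma(x)=\pi\sqrt{\frac{2e^{-\gamma}}3}\ \max_{30\leq N_k\leq x}
\frac{\sqrt{c(N_k)^+}\,(\log N_k)^{3/4}}{\log\log N_k}.
\end{equation}
Under RH we put, as in \cite{N12},
$$W(u)=\sum_\rho\frac{u^{i\Im\rho}}{\rho(1-\rho)},\qquad
|W(u)|\leq\beta=\sum_\rho\frac1{\rho(1-\rho)}=0.04619\ldots$$
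Our main result is the following.

\begin{theorem}\label{T1}
As $x\to\infty$, we have unconditionally
\begin{equation}\label{main}
\log E(x)\sim\Gamma(x),
\end{equation}
\begin{equation}\label{expo}
\lim_{x\to\infty}\frac{\log\log E(x)}{\log\log x}=\frac{1+\Theta}2 .
\end{equation}
If RH is true, then
\begin{equation}\label{RHtrue}
\log E(x)\sim\pi\sqrt{\frac23}\ \frac{(\log x)^{3/4}}{\log\log x}\
\max_{1/2\leq a\leq1}a^{3/4}\sqrt{2+W(a\log x)}.
\end{equation}
If RH is false, then
\begin{equation}\label{RHfalse}
\log E_\sigma(x)\sim\log E(x).
\end{equation}
\end{theorem}

Thus Robin's inequality has either no counterexample beyond $5040$ or very
many, and in the second case their number determines $\Theta$. In
particular, Robin's criterion tolerates a large exceptional set.

\begin{coro}
RH holds if and only if $E(x)\leq\exp((\log x)^{3/4})$ for some arbitrarily
large values of $x$. The same is true with $E_\sigma$ in place of $E$.
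\end{coro}

By \eqref{main} and the prime number theorem \eqref{PNT}, there is $c_1>0$
such that $\log E(x)\ll(\log x)\exp(-c_1\sqrt{\log\log x})$. This already
improves the bound of \cite{LPS}. The recent preprint \cite{OAI}, which we
use nowhere else, proves $\Theta\leq7/8$. With it, \eqref{expo} gives
$$\exp\big((\log x)^{3/4-o(1)}\big)\leq E(x)\leq
\exp\big((\log x)^{15/16+o(1)}\big).$$

We derive Theorem \ref{T1} from a study of
$$\Phi(x,t)=\#\{n\leq x:\ n/\vfi(n)\geq t\}.$$
Schoenberg \cite{Sch} proved that $B(t)=\lim_{x\to\infty}\Phi(x,t)/x$ exists
and is continuous. The size of $\log B(t)$ for large $t$ was found by
Erd\H os \cite{Erd}, and Weingartner \cite{Wei} gave its asymptotic expansion.
In these works $x$ tends to infinity before $t$ does, whereas we need $t$
close to its largest possible value.

Let $M_k=N_k/\vfi(N_k)$ and $M_0=1$. An integer $n<N_k$ has fewer than $k$
prime factors, so that $n/\vfi(n)\leq M_{k-1}$. For $t>1$, define $k$, $y$,
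$\Delta$ and $\Delta_0$ by
\begin{equation}\label{par}
M_{k-1}<t\leq M_k,\qquad y=p_k,\qquad \Delta=\log\frac x{N_k},\qquad
\Delta_0=\frac{\pi^2y}{6\log^2y}.
\end{equation}
Then $\Phi(x,t)=0$ exactly when $\Delta<0$.

\begin{theorem}\label{T2}
As $t\to\infty$, we have uniformly in $x$
\begin{alignat}{2}
\log\Phi(x,t)&=(2+o(1))\sqrt{\Delta\Delta_0}
&\qquad&\text{for }y^{1/5}\leq\Delta\leq\Delta_0,\label{low}\\
\log\Phi(x,t)&=\Delta+(1+o(1))\Delta_0
&&\text{for }\Delta\geq\Delta_0.\label{high}
\end{alignat}
Moreover, let $0<\eta<1$ be fixed and let $x\to\infty$. Then
$\Phi(x,t)\sim xB(t)$ uniformly for
\begin{equation}\label{range1}
1\leq t\leq e^\gamma\Big(\log\log x-\frac{\pi^2/6+\eta}{(\log\log x)^2}\Big),
\end{equation}
while $\Phi(x,t)=o(xB(t))$ uniformly for
\begin{equation}\label{range2}
t\geq e^\gamma\Big(\log\log x-\frac{\pi^2/6-\eta}{(\log\log x)^2}\Big).
\end{equation}
\end{theorem}

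The solutions of \eqref{RS} lie in the range \eqref{low}, where the limit
law has ceased to hold. There the count comes from exchanging primes just
below $y$ for primes just above $y$. These exchanges behave like partitions,
which explains the Hardy--Ramanujan constant $\pi\sqrt{2/3}$ in \eqref{RHtrue}.

Several of our tools are borrowed. The function $b(n)$ of Section \ref{S2}
is the ``benefit'' of Erd\H os and Nicolas \cite{EN}, and integers of small
benefit are counted, for the divisor function, in \cite{N79}. For
$\alpha=1$, the product in Lemma \ref{LZ} is essentially the one studied in
\cite{Wei}, where $\Delta_0$ appears as the second term of $\log B(t)$.
The passage from $\vfi$ to $\sigma$ also follows \cite{Wei}. Proposition
\ref{Posc} is a localized oscillation theorem of a classical kind, and the
device of isolating one zero is familiar from the work of Pintz
(cf.\ \cite{Pin}).

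\subsection{Notation and results used}

The letter $p$ denotes a prime, $P(n)$ is the largest prime factor of $n$,
and
$$g(n)=\log\frac n{\vfi(n)}=\sum_{p\mid n}g(p),\qquad
\frac1p<g(p)\leq\frac1{p-1}.$$
Chebyshev's functions are $\theta$ and $\psi$. We put $S(u)=\theta(u)-u$,
$R(u)=\psi(u)-u$ and $\Pi(u)=\prod_{p\leq u}(1-1/p)$. For some $c_0>0$
(cf.\ \cite[Ch.\ 6 and 13]{MV}),
\begin{equation}\label{PNT}
\frac{|S(u)|}u+\Big|\frac1{\Pi(u)}-e^\gamma\log u\Big|\ll e^{-c_0\sqrt{\log u}},
\qquad S(u)\ll u^\Theta\log^2u .
\end{equation}
By Huxley's theorem \cite{Hux}, as $u\to\infty$,
\begin{equation}\label{Hux}
\pi(u+h)-\pi(u)\sim h/\log u\qquad\text{uniformly for }u^{0.59}\leq h\leq u.
\end{equation}
From sieve theory \cite{HR} we use the Brun--Titchmarsh bound
$\pi(u+h)-\pi(u)\ll h/\log h$ for $h\geq2$, and the fundamental lemma:
if $z\to\infty$ and $\log u/\log z\to\infty$, then
\begin{equation}\label{FL}
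\#\{r\leq u:\ p\mid r\Rightarrow p>z\}\sim u\,\Pi(z).
\end{equation}

Following \cite{N83,N12}, we set $f(x)=e^\gamma\Pi(x)\log\theta(x)$ and
$$J(x)=\int_x^\infty\frac{R(u)}{u^2}\Big(\frac1{\log u}+\frac1{\log^2u}\Big)du,$$
and we let $K(x)$ be the same integral with $S$ in place of $R$. Clearly
$0\leq J(x)-K(x)\ll x^{-1/2}$, and
\begin{equation}\label{cf}
c(N_k)=e^\gamma\sqrt{\log N_k}\,\log\log N_k\,\Big(\frac1{f(p_k)}-1\Big).
\end{equation}
For $x\geq121$, it is known unconditionally (cf.\ \cite[Lemma 2.1]{N12}) that
\begin{equation}\label{fK}
K(x)-\frac{S(x)^2}{x^2\log x}\leq\log f(x)\leq K(x)+\frac1{2(x-1)}.
\end{equation}
Under RH, \cite[Proposition 3.1]{N12} gives
\begin{equation}\label{cW}
c(N_k)=e^\gamma(2+W(p_k))+O(1/\log p_k).
\end{equation}
We also recall that $|\Im\rho|>14$ and $\sum_\rho|\Im\rho|^{-2}<\infty$.

\subsection{Organization of the article}

Section \ref{S2} gives matching upper and lower bounds for $\log\Phi(x,t)$,
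and Section \ref{S3} compares $\Phi(x,t)$ with $xB(t)$. In Section \ref{S4}
we find the size of $\Gamma(x)$. Theorem \ref{T2} is proved in Section
\ref{S5} and Theorem \ref{T1} in Section \ref{S6}.

\section{Bounding $\Phi(x,t)$}\label{S2}

In this section and the next we use the notation \eqref{par}, and $t$
(hence $y$) tends to infinity. Put
$$s=\frac{\log y}{g(y)},\qquad \lambda(u)=\log u-s\log\frac u{u-1}
\quad(u\geq2).$$
We have $(y-1)\log y\leq s\leq y\log y$. The function $\lambda$ is increasing
and vanishes at $y$. We define
$$b(n)=\log(n/N_k)-s\big(g(n)-g(N_k)\big).$$
If $n^*$ denotes the product of the primes dividing $n$, then
\begin{equation}\label{ben}
b(n)=\sum_{p\leq y,\ p\nmid n}|\lambda(p)|+\sum_{p>y,\ p\mid n}\lambda(p)
+\log\frac n{n^*}.
\end{equation}
It follows from the definition of $b$ that
\begin{equation}\label{benup}
g(n)\geq g(N_k)-2g(y)\quad\Longrightarrow\quad
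b(n)\leq\log(n/N_k)+2\log y .
\end{equation}
This applies whenever $n/\vfi(n)\geq t$, because $\log t>g(N_k)-g(y)$.

\begin{lem}\label{LZ}
Let $1/2\leq\alpha\leq y^{2/5}$ and $y\leq z\leq\infty$, with $z$ finite if
$\alpha\leq1$. Set
$$Z(\alpha,z)=\sum_{P(n)\leq z}e^{-\alpha b(n)},\qquad
\zeta(\alpha,z)=\prod_{p\leq z}(1-p^{-\alpha})^{-1}.$$
Then, uniformly in $\alpha$ and $z$,
$$\log Z(\alpha,z)\leq(1+o(1))\frac{\Delta_0}\alpha
+O\big(1+\log\zeta(\alpha,z)\big).$$
\end{lem}

\begin{dem}
By \eqref{ben}, $Z(\alpha,z)$ is an Euler product. Its factor at $p$ is
$e^{-\alpha|\lambda(p)|}+(1-p^{-\alpha})^{-1}$ if $p\leq y$, and
$1+e^{-\alpha\lambda(p)}(1-p^{-\alpha})^{-1}$ if $y<p\leq z$. Therefore
\begin{equation}\label{Zsum}
\log Z(\alpha,z)\leq\log\zeta(\alpha,z)
+\sum_{p\leq z}\log\big(1+e^{-\alpha|\lambda(p)|}\big).
\end{equation}
Put $w=y/(\alpha\log y)$, so that $y^{3/5}/\log y\leq w\leq2y/\log y$, and fix
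a large integer $C$. We split the last sum into four ranges, using
$$\lambda'(u)=\frac1u+\frac s{u(u-1)}.$$

First, let $|p-y|\leq Cw$. In this range $\lambda'\sim(\log y)/y$, so that
$\alpha|\lambda(p)|=(1+o(1))|p-y|/w$. We apply \eqref{Hux} to intervals whose
length is a small fixed multiple of $w$. The contribution is at most
$$\frac{2w}{\log y}\Big(\int_0^\infty\log(1+e^{-u})\,du+o(1)\Big)
=\Big(\frac{\pi^2}6+o(1)\Big)\frac w{\log y}=(1+o(1))\frac{\Delta_0}\alpha .$$

Second, let $p\leq2y$ and $|p-y|>Cw$. On $[2,2y]$ we have
$\lambda'\geq(\log y)/(5y)$, whence $\alpha|\lambda(p)|\geq|p-y|/(5w)$.
By the Brun--Titchmarsh bound on intervals of length $w$, the contribution is
$O(e^{-C/5}\Delta_0/\alpha)$.

Third, let $2y<p\leq y\log y+1$. There are $O(y)$ such primes, and
$\lambda(p)\geq\log p-s/(p-1)\geq\frac12\log y$. They contribute
$O(y^{1-\alpha/2})=O(y^{3/4}/\alpha)=o(\Delta_0/\alpha)$.

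Fourth, let $y\log y+1<p\leq z$. Then $\lambda(p)\geq\log p-1$, and the
contribution is at most $\sum(e/p)^\alpha$. This is
$O(\log\zeta(\alpha,z))$ if $\alpha\leq2$, and $O(1)$ if $\alpha\geq2$.

Since $C$ is arbitrary, the lemma follows from \eqref{Zsum}.
\end{dem}

\begin{prop}\label{Pup}
We have $\log\Phi(x,t)\leq(2+o(1))\sqrt{\Delta\Delta_0}$ for
$y^{1/5}\leq\Delta\leq\Delta_0$, and
$\log\Phi(x,t)\leq\Delta+(1+o(1))\Delta_0$ for
$\Delta_0\leq\Delta\leq2\Delta_0$.
\end{prop}

\begin{dem}
By \eqref{benup}, every $n$ counted by $\Phi(x,t)$ satisfies
$b(n)\leq\Delta+2\log y$. Hence
$\Phi(x,t)\leq e^{\alpha(\Delta+2\log y)}Z(\alpha,\infty)$ for $\alpha>1$.
We take $\alpha=\max(\sqrt{\Delta_0/\Delta},\,1+1/y)$. Then
$\alpha\leq y^{2/5}$ and $\log\zeta(\alpha)\ll\log y=o(\Delta)$. Lemma
\ref{LZ} yields
$$\log\Phi(x,t)\leq(1+o(1))(\alpha\Delta+\Delta_0/\alpha),$$
which contains both assertions.
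\end{dem}

\begin{prop}\label{Plow}
Uniformly for $y^{1/5}\leq\Delta\leq\Delta_0$, there are at least
$\exp((2-o(1))\sqrt{\Delta\Delta_0})$ integers $m$ such that
$$P(m)\leq2y,\qquad m\leq N_ke^\Delta,\qquad g(m)\geq g(N_k).$$
\end{prop}

\begin{dem}
Let $h(a)=-a\log a-(1-a)\log(1-a)$. We have
$$\int_0^\infty\frac{u\,du}{1+e^u}=\frac{\pi^2}{12},\qquad
\int_0^\infty h\Big(\frac1{1+e^u}\Big)du=\frac{\pi^2}6 .$$
Fix a small $\delta>0$. Passing to Riemann sums, we can fix $\nu>0$ and an
integer $I$ such that the numbers $a_i=1/(1+e^{i\nu})$ satisfy
\begin{equation}\label{Riem}
\nu\sum_{i\leq I}i\nu a_i\leq(1+\delta)\frac{\pi^2}{12},\qquad
\nu\sum_{i\leq I}h(a_i)\geq(1-\delta)\frac{\pi^2}6 .
\end{equation}
Put $w=(1-\delta)\sqrt{6\Delta y}/\pi$, so that $y^{3/5}\ll w\leq y/\log y$
and $\Delta=o(w)$. For $1\leq i\leq I+1$, let $\mathcal A_i^-$ and
$\mathcal A_i^+$ be the sets of primes in
$$(y-i\nu w,\ y-(i-1)\nu w]\qquad\text{and}\qquad
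(y+(i-1)\nu w,\ y+i\nu w].$$
By \eqref{Hux}, each set has $(1+o(1))\nu w/\log y$ elements. All these
primes are asymptotic to $y$.

Let $r_i=\lfloor a_i\nu w/\log y\rfloor$. For each $i\leq I$, remove from
$N_k$ any $r_i$ primes of $\mathcal A_i^-$ and insert any $r_i$ primes of
$\mathcal A_i^+$. By Stirling's formula and \eqref{Riem}, the logarithm of
the number of integers $n$ so obtained is
$$(2+o(1))\frac{\nu w}{\log y}\sum_{i\leq I}h(a_i)
\geq\big(2(1-\delta)^2+o(1)\big)\sqrt{\Delta\Delta_0}.$$
Again by \eqref{Riem}, the sum of the inserted primes exceeds the sum of the
removed primes by at most
$$\sum_{i\leq I}2i\nu w\,r_i\leq(1+\delta)\frac{\pi^2w^2}{6\log y}
\leq(1-\delta)\frac{\Delta y}{\log y}.$$
We pair each removed prime with an inserted one and use the mean value
theorem. For large $y$ this gives
$$\log\frac n{N_k}\leq\frac\Delta{\log y},\qquad
g(N_k)-g(n)\leq\Big(1-\frac\delta2\Big)\frac\Delta{y\log y}.$$

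Finally, multiply every $n$ by the same
$\lceil(1-\delta/3)\Delta/\log y\rceil$ primes of $\mathcal A_{I+1}^+$. There
are enough of them, since $\Delta=o(w)$. Each of these primes adds
$(1+o(1))/y$ to $g$ and $(1+o(1))\log y$ to the logarithm. The resulting
integers $m$ are distinct and satisfy $g(m)\geq g(N_k)$ and
$\log(m/N_k)\leq(1-\delta/3+o(1))\Delta$. It remains to let $\delta$ tend
to $0$.
\end{dem}

\section{Comparing $\Phi(x,t)$ with $xB(t)$}\label{S3}

Let $\xi_p$ be independent random variables, equal to $1$ with probability
$1/p$ and to $0$ otherwise. Put
$$X=\sum_p\xi_pg(p),\qquad X_z=\sum_{p\leq z}\xi_pg(p),\qquad \tau=\log t.$$
Schoenberg's limit law is the law of $e^X$, that is, $B(t)=\Pr(X\geq\tau)$.
For every real $\tau'$ we have
\begin{equation}\label{Xz}
\Pr(X_z\geq\tau')=\Pi(z)\sum_{P(m)\leq z,\ g(m)\geq\tau'}\frac1m .
\end{equation}
We take $z=2y$ and apply Proposition \ref{Plow} with $\Delta=\Delta_0$.
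For large $y$ this gives
\begin{equation}\label{Blow}
B(t)\geq N_k^{-1}\exp\big((1-o(1))\Delta_0\big)\geq e^{-2y}.
\end{equation}

\begin{lem}\label{Ltail}
Let $u\geq2$, $\delta>0$, and $g_u(n)=\sum_{p\mid n,\,p>u}g(p)$. Then
$$\#\{n\leq x:\ g_u(n)>\delta\}\ll xe^{-u\delta},\qquad
\Pr(X-X_u>\delta)\ll e^{-u\delta},$$
with absolute implied constants.
\end{lem}

\begin{dem}
For $p>u$, put $\mu_p=e^{ug(p)}-1$, so that $0<\mu_p\ll u/p$. Expanding
$e^{ug_u(n)}=\prod_{p\mid n,\,p>u}(1+\mu_p)$, we get
$$\frac1x\sum_{n\leq x}e^{ug_u(n)}\leq\prod_{p>u}\Big(1+\frac{\mu_p}p\Big)
=\mathbb E\,e^{u(X-X_u)}\ll1 .$$
Markov's inequality completes the proof.
\end{dem}

\begin{lem}\label{Lcont}
Let $A\geq100$ be fixed and $\delta=y^{-A}$. For $y$ large enough,
$$\Pr(X\geq\tau\pm\delta)=\big(1+O(1/\log A)\big)B(t),$$
with an absolute implied constant.
\end{lem}

\begin{dem}
Let $\tau'$ be real, and let $\Omega$ be the event that
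$\tau'-\delta\leq X<\tau'$ and $X-X_{y^2}\leq1$. Let $\mathcal P$ be the set
of primes in $(y^2,y^{A/2}]$. The sum of their reciprocals is
$\log(A/4)+o(1)$. Hence, on $\Omega$,
$$\sum_{p\in\mathcal P,\ \xi_p=0}\frac1p\geq\log A-3 .$$
Changing $\xi_p$ from $0$ to $1$ multiplies probabilities by $1/(p-1)$. It
maps $\Omega\cap\{\xi_p=0\}$ into the event
$$\tau'-\delta+g(p)\leq X<\tau'+g(p).$$
For $p\in\mathcal P$ the numbers $g(p)$ exceed $\delta$, and any two of them
differ by more than $\delta$. These events are therefore disjoint and
contained in $\{X\geq\tau'\}$. Thus
$$\Pr(X\geq\tau')\geq\sum_{p\in\mathcal P}\frac{\Pr(\Omega\cap\{\xi_p=0\})}p
\geq(\log A-3)\,\Pr(\Omega).$$
Together with Lemma \ref{Ltail}, this shows that
$$\Pr(X\geq\tau'-\delta)\leq\Big(1+\frac1{\log A-3}\Big)\Pr(X\geq\tau')
+O(e^{-y^2}).$$
We take $\tau'=\tau$ and $\tau'=\tau+\delta$, and absorb the last term by
\eqref{Blow}.
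\end{dem}

\begin{prop}\label{Plaw}
For fixed $\eta>0$, we have $\Phi(x,t)\sim xB(t)$ as $t\to\infty$, uniformly
for $\Delta\geq(1+\eta)\Delta_0$.
\end{prop}

\begin{dem}
Fix $A\geq100$, and put $\delta=y^{-A}$ and $z=y^{A+2}$. Let $\Phi_z(\tau')$
be the number of $n\leq x$ with $g(n)-g_z(n)\geq\tau'$. Since $z\delta=y^2$,
Lemma \ref{Ltail} gives
\begin{equation}\label{sand}
\Phi_z(\tau)\leq\Phi(x,t)\leq\Phi_z(\tau-\delta)+O(xe^{-y^2})
\end{equation}
and
$$\Pr(X\geq\tau+\delta)-O(e^{-y^2})\leq\Pr(X_z\geq\tau)
\leq\Pr(X_z\geq\tau-\delta)\leq\Pr(X\geq\tau-\delta).$$
From now on $\tau'\in\{\tau,\tau-\delta\}$. By Lemma \ref{Lcont} and
\eqref{Blow},
\begin{equation}\label{XzB}
\Pr(X_z\geq\tau')=\big(1+O(1/\log A)\big)B(t).
\end{equation}

Write $n=mr$, where $P(m)\leq z$ and all prime factors of $r$ exceed $z$. Put
$m_0=xe^{-\eta\Delta_0/2}$. For $m\leq m_0$, \eqref{FL} shows that there are
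$(1+o(1))\Pi(z)x/m$ choices of $r$. For $m>m_0$ there are at most $x/m$.
Comparing with \eqref{Xz}, we obtain
\begin{equation}\label{PhiT}
\Phi_z(\tau')=(1+o(1))\,x\,\Pr(X_z\geq\tau')+O(xT),
\end{equation}
where $T$ is the sum of $1/m$ over the $m>m_0$ with $P(m)\leq z$ and
$g(m)\geq\tau-\delta$.

To bound $T$, let $\kappa=\min(\eta/8,\,1/(2A+4))$ and $\alpha=1-\kappa$.
Since $\delta<g(y)$, \eqref{benup} applies to these $m$, and
$$\frac1m\leq m_0^{-\kappa}m^{-\alpha}
\leq\frac{y^2}{N_k}\Big(\frac{m_0}{N_k}\Big)^{-\kappa}e^{-\alpha b(m)}.$$
Here $\log(m_0/N_k)\geq(1+\eta/2)\Delta_0$. Moreover $z^\kappa\leq\sqrt y$,
so that $\log\zeta(\alpha,z)\ll z^\kappa\log\log z=o(\Delta_0)$. As
$1/\alpha\leq1+\kappa+2\kappa^2$, Lemma \ref{LZ} gives
$$\log(N_kT)\leq\Big(\frac1\alpha-\kappa\Big(1+\frac\eta2\Big)+o(1)\Big)\Delta_0
\leq\Big(1-\frac{\kappa\eta}4+o(1)\Big)\Delta_0 .$$
By \eqref{Blow}, $T=o(B(t))$. Now \eqref{sand}, \eqref{XzB} and \eqref{PhiT}
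show that $\Phi(x,t)/(xB(t))=1+O(1/\log A)$ for $y$ large in terms of $A$ and
$\eta$. Since $A$ is arbitrary, the proposition follows.
\end{dem}

\section{Estimate of $\Gamma(x)$}\label{S4}

To obtain a limit in \eqref{expo}, we need large positive values of $c(N_k)$
at every scale. An $\Omega$-theorem would give only an upper limit.

\begin{prop}\label{Posc}
Let $0<\varepsilon<1/4$. For every sufficiently large $U$, there is
$u\in[(1-\varepsilon)U,U]$ such that
$J(e^u)\leq-e^{(\Theta-1-\varepsilon)u}$.
\end{prop}

\begin{dem}
Put $j(u)=e^{(1-\Theta)u}J(e^u)$ for $u\geq1$. We integrate von Mangoldt's
explicit formula for $R$ term by term (cf.\ \cite[(17)--(19)]{N83}; this step
does not need RH), and we insert
$$\frac1{\log v}+\frac1{\log^2v}=\int_0^\infty(1+a)v^{-a}\,da .$$
The result is
\begin{equation}\label{expl}
j(u)=-\sum_\rho\frac1\rho\int_0^\infty\frac{1+a}{1+a-\rho}\,
e^{(\rho-\Theta-a)u}\,da+O(e^{-\Theta u}).
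\end{equation}
Since $|1+a-\rho|\geq|\Im\rho|$, the series converges absolutely and
$j(u)\ll1$.

Suppose that $j(u)>-e^{-\varepsilon u}$ throughout $[(1-\varepsilon)U,U]$.
We first show that $j$ is then small in the mean. Let
$r=\lfloor\varepsilon U/10\rfloor$, and let $G$ be the density of
$$(1-\varepsilon)U+Y_0+Y_1+\dots+Y_r,$$
where the $Y_i$ are independent, $Y_0$ is uniform on $[0,\varepsilon U/2]$
and the others are uniform on $[0,1]$. The support of $G$ lies in
$[(1-\varepsilon)U,U]$. With $U_0=(1-7\varepsilon/10)U$, we have
$G(u)=2/(\varepsilon U)$ for $|u-U_0|\leq\varepsilon U/5$.

For $s=\rho-\Theta-a$ we have $\Re s\leq-a\leq0$ and $|(e^s-1)/s|\leq1/7$.
Hence $|\int e^{su}G(u)\,du|\leq e^{-a}7^{-r}$, and \eqref{expl} gives
$\int jG\ll e^{-\varepsilon U/10}$. On the support of $G$ we have
$|j(u)|\leq j(u)+2e^{-\varepsilon u}$. Therefore
\begin{equation}\label{L1}
\int_{|u-U_0|\leq\varepsilon U/5}|j(u)|\,du\ll Ue^{-\varepsilon U/10}.
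\end{equation}

Next, fix a zero $\rho_0$ with $\Re\rho_0>\Theta-\varepsilon/20$, of
multiplicity $m$, and put
$$H(s)=\frac{(s-1)\zeta(s)}{(s-\rho_0)^m}\,e^{s^2},\qquad
\omega(u)=\frac1{2\pi i}\int_{\Re s=2}H(s)e^{su}\,ds .$$
The function $H$ is entire, decays rapidly in vertical strips, and
$H(\rho_0)\neq0$. Moving the line to $\Re s=\pm3$ shows that $\omega$,
$\omega'$ and $\omega''$ are $O(e^{-3|u|})$. We have
$$\sum_n\Lambda(n)\,\omega(U_0-\log n)
=\frac1{2\pi i}\int_{\Re s=2}-\frac{\zeta'(s)}{\zeta(s)}H(s)e^{sU_0}\,ds .$$
The only poles of the integrand are simple poles at $1$ and $\rho_0$. The
residue at $1$ is $H(1)e^{U_0}=\int_0^\infty\omega(U_0-\log v)\,dv$. Moving
the line to $\Re s=0$, we get
\begin{equation}\label{onezero}
\int_0^\infty\omega(U_0-\log v)\,dR(v)=-mH(\rho_0)e^{\rho_0U_0}+O(1).
\end{equation}

By partial integration, the left side is
$\int_1^\infty R(e^u)\,\omega'(U_0-u)\,du+O(1)$. The definition of $J$ shows
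that, almost everywhere,
$$R(e^u)=-\frac{u^2e^u}{u+1}\,\frac d{du}J(e^u).$$
After a second partial integration, the left side of \eqref{onezero} is
$$\ll1+\int_1^\infty|j(u)|\,ue^{\Theta u-3|u-U_0|}\,du
\ll1+Ue^{\Theta U_0}\int_1^\infty|j(u)|\,e^{-|u-U_0|}\,du .$$
We use \eqref{L1} for $|u-U_0|\leq\varepsilon U/5$ and $j\ll1$ elsewhere.
This yields
$$e^{U_0\Re\rho_0}\ll1+U^2e^{\Theta U_0-\varepsilon U/10},$$
which is false for large $U$, by the choice of $\rho_0$.
\end{dem}

\begin{coro}\label{CGam}
As $x\to\infty$, we have $\Gamma(x)=(\log x)^{(1+\Theta)/2+o(1)}$.
\end{coro}

\begin{dem}
We saw that $J(v)\ll v^{\Theta-1}$. By \eqref{PNT} and \eqref{fK},
$\log f(v)\ll v^{\Theta-1}\log^3v$. Since $f(v)\to1$, \eqref{cf} gives
$c(N_k)\ll p_k^{\Theta-1/2}\log^4p_k$, and the upper bound follows.

For the lower bound, apply Proposition \ref{Posc} with $U=\log\log x-1$, and
let $p_k\leq e^u<p_{k+1}$. Then $\log N_k=\theta(e^u)\leq\log x$ and
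$p_k\gg(\log x)^{1-\varepsilon}$. By \eqref{fK} and $K\leq J$,
$$\frac1{f(p_k)}-1\geq-\log f(e^u)\geq e^{(\Theta-1-\varepsilon)u}-O(e^{-u})
\gg p_k^{\Theta-1-\varepsilon}.$$
Thus $c(N_k)\gg p_k^{\Theta-1/2-\varepsilon}$ by \eqref{cf}, and
$\varepsilon$ is arbitrary.
\end{dem}

\section{Proof of Theorem \ref{T2}}\label{S5}

Propositions \ref{Pup} and \ref{Plow} give \eqref{low}.

Let $\Delta_0\leq\Delta\leq2\Delta_0$. The upper bound in \eqref{high} is part
of Proposition \ref{Pup}. For the lower bound, take the integers $m$ given by
Proposition \ref{Plow} for the value $\Delta_0$. Multiply each of them by $r$,
where $r=1$ or $r$ is a prime in $(2y,e^{\Delta-\Delta_0}]$. There are
$\gg e^{\Delta-\Delta_0}/y^2$ values of $r$. The products are distinct and are
counted by $\Phi(x,t)$, which proves \eqref{high} in this range.

Taking $\Delta=2\Delta_0$ in Proposition \ref{Plaw}, we deduce
\begin{equation}\label{Basym}
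\log\big(xB(t)\big)=\Delta+(1+o(1))\Delta_0
\end{equation}
for this value of $x$, and hence for every $x$. Proposition \ref{Plaw} then
gives \eqref{high} for $\Delta\geq2\Delta_0$.

Suppose that $0\leq\Delta\leq(1-\eta/2)\Delta_0$. By \eqref{low},
\eqref{Basym} and the monotonicity of $\Phi$ in $x$,
\begin{equation}\label{fail}
\log\frac{\Phi(x,t)}{xB(t)}\leq-\big(\sqrt{\Delta_0}-\sqrt\Delta\big)^2
+o(\Delta_0)\longrightarrow-\infty .
\end{equation}

It remains to translate the conditions on $t$. Put $Y=\exp(e^{-\gamma}t)$. By
\eqref{PNT}, both $y$ and $\log N_k$ equal $Y+O(Y/\log^3Y)$. For large $t$,
condition \eqref{range1} therefore implies $\Delta\geq(1+\eta/2)\Delta_0$, and
\eqref{range2} implies $\Delta\leq(1-\eta/2)\Delta_0$. (Both implications are
immediate unless $Y/2\leq\log x\leq2Y$, and in that case
$\log\log x\sim\log y$.) In the first case we apply Proposition \ref{Plaw}.
In the second we apply \eqref{fail}, unless $\Delta<0$, when $\Phi(x,t)=0$.
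Finally, for bounded $t$ the convergence of $\Phi(x,t)/x$ to the positive
continuous function $B(t)$ is uniform, by monotonicity. \hfill$\Box$

\section{Proof of Theorem \ref{T1}}\label{S6}

For $k\geq1$, define $v_k$, $D_k$ and $L_k$ by
$$M_k=e^\gamma\log v_k,\qquad D_k=v_k-\log N_k,\qquad
L_k=\pi\sqrt{\frac23}\ \frac{\sqrt{D_k^+p_k}}{\log p_k}.$$
Thus $L_k$ is the main term of \eqref{low} for $y=p_k$ and $\Delta=D_k^+$.
By \eqref{PNT}, $v_k\sim p_k$ and $D_k\ll p_k/\log^3p_k$. In particular
$D_k=o(\Delta_0)$ when $y=p_k$. From
$$\log\Big(1+\frac{D_k}{\log N_k}\Big)=\frac{e^{-\gamma}c(N_k)}{\sqrt{\log N_k}}$$
we get $D_k=(e^{-\gamma}+o(1))\,c(N_k)\sqrt{\log N_k}$. Since
$\Gamma(x)\to\infty$, it follows that
\begin{equation}\label{maxL}
\max_{N_k\leq x}L_k\sim\Gamma(x).
\end{equation}
Moreover $\log v_{k+1}-\log v_k=(\log v_k)/(p_{k+1}-1)$, so that
\begin{equation}\label{step}
v_{k+1}-v_k\sim\log p_k,\qquad D_{k+1}-D_k=o(\log p_k).
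\end{equation}

\medskip\noindent{\bf Upper bound in \eqref{main}.}
Let $n\leq x$ be a solution of \eqref{RS} with $\log n\geq v_1$, and define
$k$ by $v_{k-1}\leq\log n<v_k$. Then $n/\vfi(n)>M_{k-1}$, and so
$$N_k\leq n\leq\min(x,\ N_ke^{D_k}).$$
For a given large $k$, we apply \eqref{low} with $t$ slightly larger than
$M_{k-1}$ and $\Delta=\max(D_k,p_k^{1/5})$. The number of such $n$ is at most
$\exp((1+o(1))L_k+p_k^{3/5})$. There are $O(\log x)$ values of $k$, and each
has $p_k\ll\log x$. By \eqref{maxL},
$$\log E(x)\leq(1+o(1))\Gamma(x)+O\big((\log x)^{3/5}\big).$$
The last term is $o(\Gamma(x))$, by Corollary \ref{CGam} and $\Theta\geq1/2$.

\medskip\noindent{\bf Lower bound in \eqref{main}.}
Let $k$ attain the maximum in \eqref{maxL}. By Corollary \ref{CGam},
$k\to\infty$ with $x$, and
\begin{equation}\label{Dlow}
D_k\geq p_k^{\Theta-o(1)}.
\end{equation}
Let $\ell$ be the largest index with $v_\ell\leq\log N_k$. By \eqref{step},
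we have $p_\ell\sim p_k$ and $0<k-\ell\ll D_k/\log p_k$. Hence
$D_\ell\sim D_k$ and $L_\ell\sim\Gamma(x)$.

If $\log n<v_\ell$ and $n/\vfi(n)\geq M_\ell$, then $n$ satisfies \eqref{RS},
and $n\leq N_k\leq x$. Therefore, by \eqref{low} and \eqref{Dlow},
$$E(x)\geq\Phi\big(N_\ell e^{D_\ell-1},M_\ell\big)
=\exp\big((1+o(1))\Gamma(x)\big).$$
This proves \eqref{main}, and \eqref{expo} follows from Corollary \ref{CGam}.

\medskip\noindent{\bf The case where RH is true.}
We insert \eqref{cW} in \eqref{Gam}. Since
$2^{-3/4}\sqrt{2+\beta}<\sqrt{2-\beta}$, the indices with
$\log N_k<\frac12\log x$ may be discarded. The function $W(e^u)$ is uniformly
continuous, and $p_k\sim\log N_k\sim\log N_{k+1}$. The maximum over $k$ may
thus be replaced by a maximum over $a=\log N_k/\log x\in[1/2,1]$, which gives
\eqref{RHtrue}.

\medskip\noindent{\bf The case where RH is false.}
We keep $\ell$ as above and write $y=p_\ell$. Since $\Theta>1/2$,
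\eqref{Dlow} shows that $\sqrt y=o(D_\ell)$. Put
$$Q=\prod_{p\leq\sqrt y}p^{\lfloor\log y/\log p\rfloor},\qquad
\text{so that}\quad\log Q\ll\sqrt y .$$
Let $m/\vfi(m)\geq M_\ell$ and $n=mQ$. If $p^a\,\|\,n$ and $p\leq\sqrt y$,
then $p^{a+1}>y$. Hence
$$\sum_{p^a\|n}p^{-a-1}\leq\frac{\pi(\sqrt y)}y+\sum_{p>\sqrt y}\frac1{p^2}
\ll\frac1{\sqrt y\log y}.$$
As $v_\ell\sim y$, there are absolute constants $C_1$ and $C_2$ such that
$$\frac{\sigma(n)}n=\frac n{\vfi(n)}\prod_{p^a\|n}(1-p^{-a-1})
\geq e^\gamma\Big(\log v_\ell-\frac{C_1}{\sqrt y}\Big)
\geq e^\gamma\log(v_\ell-C_2\sqrt y).$$
Consequently $n$ satisfies \eqref{Rob} and $n\leq x$ as soon as
$$\log(m/N_\ell)\leq D_\ell-C_2\sqrt y-\log Q .$$
The right side is asymptotic to $D_\ell$. By \eqref{low},
$\log E_\sigma(x)\geq(1+o(1))\Gamma(x)$. Since $E_\sigma(x)\leq E(x)$, this
proves \eqref{RHfalse} and completes the proof of Theorem \ref{T1}.
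\hfill$\Box$

\medskip
These results express $\Theta$ through a counting function, but give no new
bound for it. Under RH we have $\limsup W=\beta$ (cf.\ \cite[\S4]{N12}).
By \eqref{RHtrue}, the upper limit of
$(\log E(x))(\log\log x)/(\log x)^{3/4}$ is then
$\pi\sqrt{2(2+\beta)/3}=3.669\ldots$, and the lower limit is at least
$\pi\sqrt{2(2-\beta)/3}=3.585\ldots$ We have not determined the lower limit.
It depends on the small values of $W$, and the question in \cite{N12} of
whether $\liminf W=-\beta$ is not settled here.

It would also be interesting to describe how $\Phi(x,t)/(xB(t))$ passes from
$0$ to $1$ when $\Delta\sim\Delta_0$.

\end{document}
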